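\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fish}{\textsf{FiSh}}
\newcommand{\PCSA}{\textsf{PCSA}}
\newcommand{\LogLog}{\textsf{LogLog}}
\newcommand{\qPCSA}{q\text{-}\PCSA}
\newcommand{\qLL}{q\text{-}\textsf{LL}}
\newcommand{\Dartboard}{\textsf{Dartboard}}

\title{The Fisher--Shannon Limit of Cardinality Estimation:\\ A One-Page Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits must a sketch spend to count distinct elements to a given accuracy?
Pettie and Wang answered this question for \emph{linearizable} sketches, a class that
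contains \PCSA, \textsf{HyperLogLog} and \textsf{Bottom}-$k$. Over a long range of
cardinalities, the ratio of Shannon entropy to normalized Fisher information cannot stay
below $H_0/I_0\approx 1.98016$. Most of their proof is spent controlling errors at the
boundary of the range.

\medskip

We replace that analysis with a potential function, and obtain two things.
\begin{itemize}
\item A one-page proof of the lower bound, with no case analysis and no numerical
estimates. The hypothesis is weaker, and on a range of logarithmic width $d$ the loss
drops from $O(d^{-1/4})$ to $O(1/d)$.
\item A short proof that base-$q$ \PCSA{} attains the bound, and that base-$q$ \LogLog{}
decreases strictly to it as $q\to\infty$. The original comparison of the two sketches used
a table of computed values.
\end{itemize}
\end{abstract}

\setcounter{section}{-1}
\section{Preamble}

Give every cell of a sketch an account. As the cardinality grows, the cell deposits its
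entropy and withdraws its Fisher information, at the exchange rate that would let it break
even over an infinite lifetime. Two things turn out to be true: the balance is never
negative, and it never exceeds the current entropy of the cell. So over any range of
cardinalities, a sketch can withdraw no more than its deposits plus its opening balance,
and the opening balance is at most the entropy of the sketch. The proof below is this
paragraph written in formulas.

\section{Introduction}

A \emph{cardinality sketch} is a small summary of a stream from which one can estimate the
number $\lambda$ of distinct elements. With an ideal hash function, two quantities describe
its performance. The \emph{Shannon entropy} $H(\lambda)$ of its state measures its size in
bits after optimal compression. The \emph{normalized Fisher information} $I(\lambda)$ is
the reciprocal of the Cram\'er--Rao bound on its relative variance. Pettie and
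Wang~\cite{PW} introduced the ratio of their averages, the \fish{} number. They showed that
the \PCSA{} sketch of Flajolet and Martin~\cite{FM} has \fish{} number
$H_0/I_0\approx1.98016$, where
\[
H_0=\frac1{\ln2}+\sum_{k\ge1}\frac1k\log_2\Big(1+\frac1k\Big),\qquad I_0=\frac{\pi^2}6 .
\]
Their main theorem says that no linearizable sketch does better.

\subsection{The \Dartboard{} Model}

We work in the Poissonized model of~\cite{PW}, which builds on Ting~\cite{Ting}. A board is
divided into \emph{cells} $c_0,\dots,c_{n-1}$ of areas $p_0,\dots,p_{n-1}>0$. Distinct
elements are uniformly random darts that arrive as a Poisson process of rate 1, so time
plays the role of the cardinality $\lambda$. Let $Z_i$ indicate whether $c_i$ has been hit.
At time $\lambda$ the $Z_i$ are independent, and $\Pr(Z_i=0)=e^{-p_i\lambda}$.

\begin{definition}[\cite{PW}]\label{def:lin}
A sketch with state $Y=(Y_0,\dots,Y_{n-1})\in\{0,1\}^n$ is \emph{linearizable} if, for some
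fixed ordering of the cells and some monotone Boolean functions $\phi_i$,
\[
Y_i=Z_i\vee\phi_i(Y_0,\dots,Y_{i-1})\qquad\text{for all } i.
\]
Cell $c_i$ is \emph{alive} if $\phi_i(Y_0,\dots,Y_{i-1})=0$, and \emph{dead} otherwise.
\end{definition}

In \PCSA{} no cell ever dies. In (\textsf{Hyper})\LogLog~\cite{DF,FFGM} a cell dies when a
smaller cell in its column is hit.

\subsection{New Results}\label{sect:results}

The theorem to be reproved is~\cite[Theorem 6]{PW}. Let $d=b-a>1$ and
$\eta=1-\max\{8d^{-1/4},5e^{-d/2}\}$. Suppose that a linearizable sketch has
$H(\lambda)\le\tilde H$ for all $\lambda>0$, and $I(\lambda)\ge\tilde I>0$ for all
$\lambda\in[e^a,e^b]$. The theorem states that, when $\eta>0$,\footnote{The condition
$\eta>0$ means $d>4096$. For smaller $d$ the bound is vacuous, as noted in~\cite{JWY}.
In~\cite{PW} it is printed as a fraction with $\eta H_0/I_0$ in the numerator. That
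fraction is obtained by dividing an inequality by the denominator, so it applies only when
the denominator is positive, and for $\eta\le0$ it is then at most $0$.}
\begin{equation}\label{eq:old}
\frac{\tilde H}{\tilde I}\ \ge\ \left(\frac{I_0}{\eta H_0}+\frac{344+4\sqrt d}{d}\right)^{-1}.
\end{equation}
We prove the following.

\begin{enumerate}
\item[(1)] For every $d>0$, and assuming the entropy bound only on $[e^a,e^b]$,
\begin{equation}\label{eq:new}
\frac{\tilde H}{\tilde I}\ \ge\ \left(\frac{I_0}{H_0}+\frac{\ln 2}{d}\right)^{-1}.
\end{equation}
This implies (\ref{eq:old}), by comparing the two summands separately. It already gives
$\tilde H/\tilde I>1.89$ at $d=30$. The bound $\fish\ge H_0/I_0$ for scale-invariant
sketches \cite[Corollary 1]{PW} follows directly, without a smoothing step.

\item[(2)] The base-$q$ sketches satisfy $\fish(\qPCSA)=H_0/I_0<\fish(\qLL)$, and
$\fish(\qLL)$ decreases strictly to $H_0/I_0$ over the whole range $q>1$. This recovers
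\cite[Theorems 3 and 4]{PW}. Monotonicity was shown there for $q\ge1.4$.
\end{enumerate}

Both proofs are self-contained. The remaining contribution of~\cite{PW}, the
\textsf{Fishmonger} data structure, is not treated here.

\subsection{Related Work}

The advantage of compressed \PCSA{} over compressed \LogLog{} was first observed in
experiments, by Scheuermann and Mauve~\cite{SM} and Lang~\cite{Lang}. Ertl~\cite{Ertl}
computed the entropy and Fisher information of a family of sketches lying between the two.

Two ingredients of our proof are due to Pettie and Wang: the decomposition of $H$ and $I$
over live cells, and the fact that a cell's ratio of entropy to information decreases with
time \cite[Lemmas 13 and 12]{PW}. We reprove them as Lemmas~\ref{lem:cells}
and~\ref{lem:calc}(a). From there, their argument separates small cells from large ones,
applies an integral inequality to the small ones, and bounds two boundary errors through
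seven further lemmas \cite[Lemmas 14, 15 and 18--22]{PW}. Pettie, Wang and Yin~\cite{PWY}
carried the same argument over to martingale sketches.

The closest later work is by Jiang, Wang and Yao~\cite{JWY}. They obtain the larger constant
$2.459$ under the stronger assumption that the \emph{number of states} is bounded. They
avoid separating the cells by extending the range of integration to the left, and a
three-case analysis then gives a loss of $O((\ln\ln d)/d)$. Our step of following each cell
until it dies is a probabilistic form of their layer-cake integration. They also use a
series expansion to prove the monotonicity of the ratio.

The new ingredient here is Lemma~\ref{lem:one}, which pays for the whole boundary error of
a cell with that cell's own entropy. The bookkeeping is the familiar potential method of
amortized analysis~\cite{Tarjan}.

\subsection{Organization}

Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:lb} contains the entire proof of
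the lower bound. Section~\ref{sect:examples} treats \PCSA{} and \LogLog, and
Section~\ref{sect:concl} lists open problems. The series for the constants, which no proof
uses, are derived in Appendix~\ref{sect:series}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Entropy and Information}

If $\psi_\lambda$ is the probability mass function of the state $Y$ at time $\lambda$, then
\[
H(\lambda)=\E\big[-\log_2\psi_\lambda(Y)\big],\qquad
I(\lambda)=\lambda^2\,\E\big[(\partial_\lambda\ln\psi_\lambda(Y))^2\big].
\]
For a single indicator $Z_i$, and $t=p_i\lambda$, the entropy \emph{in nats} and the
normalized information are
\[
h(t)=te^{-t}-(1-e^{-t})\ln(1-e^{-t}),\qquad
g(t)=\frac{(te^{-t})^2}{e^{-t}(1-e^{-t})}=\frac{t^2}{e^t-1}.
\]
Both functions are positive. Both are $O(t\ln(1/t))$ as $t\to0$ and decay exponentially as
$t\to\infty$. As in~\cite{PW}, the constants are defined by
\[
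H_0=\frac1{\ln2}\int_0^\infty h(t)\,\frac{dt}t,\qquad I_0=\int_0^\infty g(t)\,\frac{dt}t .
\]
We write $\kappa=I_0/(H_0\ln2)$, so that $\int_0^\infty(\kappa h(t)-g(t))\,dt/t=0$.

\subsection{Scale-Invariance and \fish{} Numbers}\label{sect:fish}

\begin{definition}[\cite{PW}]
A sketch is \emph{weakly scale-invariant with base $q>1$} if $H(q\lambda)=H(\lambda)$ and
$I(q\lambda)=I(\lambda)$ for all $\lambda>0$. Its \emph{\fish{} number} is
$\mathcal H/\mathcal I$, where
\[
\mathcal H=\int_0^1H(q^r)\,dr,\qquad \mathcal I=\int_0^1I(q^r)\,dr .
\]
\end{definition}

Exact scale-invariance requires infinitely many cells. In~\cite[Section 5]{PW} an infinite
partition stands for its large finite truncations. Accordingly, we call such a sketch
linearizable if its $H$ and $I$ are limits, uniformly on compact subsets of $(0,\infty)$, of
those of finite linearizable sketches.\footnote{One can also work with the infinite sketch
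directly. The proof of Theorem~\ref{thm:main} only adds up nonnegative terms, so it applies
verbatim to countably many cells whenever Lemma~\ref{lem:cells} holds for them, as it does
in Section~\ref{sect:examples}.}

\section{The Lower Bound on Linearizable Sketches}\label{sect:lb}

\subsection{From Sketches to Cells}

Let $A_i=A_i(\lambda)$ indicate whether $c_i$ is alive at time $\lambda$. By induction on
$i$, the variable $A_i$ is a non-increasing function of $(Z_0,\dots,Z_{i-1})$. Hence $A_i$
is independent of $Z_i$, and a dead cell stays dead as more darts arrive.

\begin{lemma}\label{lem:cells}
Every linearizable sketch satisfies
\[
(\ln2)\,H(\lambda)=\E\sum_iA_i(\lambda)\,h(p_i\lambda),\qquad
I(\lambda)=\E\sum_iA_i(\lambda)\,g(p_i\lambda).
\]
\end{lemma}

\begin{proof}
A state $y$ determines which cells are alive. By induction along the ordering, $Y=y$ if and
only if $Z_i=y_i$ for every cell that is alive in $y$. So if $f_{i,\lambda}$ is the mass
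function of $Z_i$,
\begin{equation}\label{eq:product}
\ln\psi_\lambda(Y)=\sum_iA_i\ln f_{i,\lambda}(Z_i).
\end{equation}
Taking expectations gives the first formula. Differentiating with the state held fixed gives
$\lambda\,\partial_\lambda\ln\psi_\lambda(Y)=\sum_iA_i\sigma_i$, where
$\sigma_i=\lambda\,\partial_\lambda\ln f_{i,\lambda}(Z_i)$ has mean $0$ and variance
$g(p_i\lambda)$. As $\sigma_i$ is independent of $(Z_0,\dots,Z_{i-1})$, the terms of this
sum are orthogonal. This gives the second formula.
\end{proof}

\subsection{A Single Cell}

\begin{lemma}\label{lem:calc}
On $(0,\infty)$,
\textup{(a)} $h/g$ is strictly decreasing, and
\textup{(b)} $\displaystyle th'(t)+g(t)=\frac{t}{e^t-1}\,h(t)$.
\end{lemma}

\begin{proof}
Put $L=-\ln(1-e^{-t})$ and $v=(1-e^{-t})/t$. Then $h/g=v+v^2e^tL$. Both
$v=\int_0^1e^{-tu}\,du$ and $e^tL=\sum_{k\ge1}e^{-(k-1)t}/k$ are positive and strictly
decreasing, which proves (a). For (b), we have $h'=e^{-t}(L-t)$, so
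\[
th'+g=\big(g-t^2e^{-t}\big)+te^{-t}L
=\frac{t}{e^t-1}\,\big(te^{-t}+(1-e^{-t})L\big)=\frac t{e^t-1}\,h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:one}
For all $0<s\le t$,
\[
\int_s^tg(u)\,\frac{du}u\ \le\ \kappa\int_s^th(u)\,\frac{du}u+h(s).
\]
\end{lemma}

\begin{proof}
Define the balance $\Phi(t)=\int_0^t(\kappa h(u)-g(u))\,du/u$. The claim is that
$\Phi(s)-\Phi(t)\le h(s)$, so it suffices to show that $0\le\Phi\le h$.

By the choice of $\kappa$, both $\Phi$ and $h-\Phi$ tend to $0$ at $0$ and at $\infty$.
Using Lemma~\ref{lem:calc}(b), their derivatives are
\[
\Phi'=\frac gt\left(\kappa\,\frac hg-1\right),\qquad
(h-\Phi)'=\frac{th'+g-\kappa h}{t}=\frac ht\left(\frac t{e^t-1}-\kappa\right).
\]
Both expressions in large parentheses are strictly decreasing: the first by
Lemma~\ref{lem:calc}(a), and the second because $(e^t-1)/t=\int_0^1e^{tu}\,du$ is
increasing. So each of $\Phi$ and $h-\Phi$ rises from $0$ and then falls back to $0$, and
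both are nonnegative.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:main}
For every linearizable sketch and all reals $a<b$,
\begin{equation}\label{eq:main}
\int_a^bI(e^x)\,dx\ \le\ \frac{I_0}{H_0}\int_a^bH(e^x)\,dx+(\ln2)\,H(e^a).
\end{equation}
In particular, if $H\le\tilde H$ and $I\ge\tilde I>0$ on $[e^a,e^b]$, then
\textup{(\ref{eq:new})} holds with $d=b-a$.
\end{theorem}

\begin{proof}
Fix an outcome of the dart process and a cell $c_i$. We claim that
\[
\int_a^bA_i(e^x)\,g(p_ie^x)\,dx\ \le\
\kappa\int_a^bA_i(e^x)\,h(p_ie^x)\,dx+A_i(e^a)\,h(p_ie^a).
\]
If $c_i$ is dead at time $e^a$, both sides are $0$. Otherwise let $\tau$ be the earlier of
$e^b$ and the time at which $c_i$ dies. The claim is then Lemma~\ref{lem:one} with
$s=p_ie^a$ and $t=p_i\tau$.

Sum over $i$, take expectations, and apply Lemma~\ref{lem:cells} to get (\ref{eq:main}).
Under the further hypotheses, (\ref{eq:main}) gives
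$d\tilde I\le(dI_0/H_0+\ln2)\tilde H$, which is (\ref{eq:new}).
\end{proof}

\begin{cor}\label{cor:fish}
Every linearizable, weakly scale-invariant sketch has \fish{} number at least $H_0/I_0$.
\end{cor}

\begin{proof}
Inequality (\ref{eq:main}) is preserved by the limits of Section~\ref{sect:fish}. Take $a=0$
and $b=N\ln q$ for an integer $N\ge1$, and divide by $b$. This gives
$\mathcal I\le(I_0/H_0)\mathcal H+(\ln 2)H(1)/b$. Now let $N\to\infty$.
\end{proof}

\begin{rem}
Neither coefficient in (\ref{eq:main}) can be lowered, even for the sketch with a single
cell. For the first, let $a\to-\infty$ and $b\to\infty$. For the second, take $b=\infty$ and
let $t=e^a\to\infty$. Then the left side and the last term are both $(1+o(1))te^{-t}$, while
the remaining term is $O(e^{-t})$.
\end{rem}

\begin{rem}
Lemma~\ref{lem:calc}(b) is a classical identity in disguise. It says that
$g/(1-e^{-t})=-t\frac{d}{dt}\big[h/(1-e^{-t})\big]$. This is the relation between the heat
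capacity and the entropy of a quantum harmonic oscillator at inverse temperature $t$.
\end{rem}

\section{\fish{} Numbers of Base-$q$ \PCSA{} and \LogLog}\label{sect:examples}

The idealized sketches of~\cite{PW} have one cell $c_k$ for each $k\in\mathbb Z$. In
$\qPCSA$, $p_k=q^{-k}$ and the state is $(Z_k)_{k\in\mathbb Z}$. In $\qLL$,
$p_k=(q-1)q^{-k}$ and the state is the largest $k$ with $Z_k=1$. It equals $k$ with
probability $e^{-\lambda/q^k}-e^{-\lambda/q^{k-1}}$. For $\theta\ge0$ define
\[
H_\theta=\frac1{\ln2}\int_0^\infty e^{-\theta t}h(t)\,\frac{dt}t,\qquad
I_\theta=\int_0^\infty e^{-\theta t}g(t)\,\frac{dt}t .
\]

\begin{lemma}\label{lem:unfold}
Both sketches are weakly scale-invariant with base $q$, with $\mathcal H=H_\theta/\ln q$ and
$\mathcal I=I_\theta/\ln q$. Here $\theta=0$ for $\qPCSA$ and $\theta=1/(q-1)$ for $\qLL$.
\end{lemma}

\begin{proof}
Order the cells by decreasing $k$. In $\qPCSA$ every cell is alive. In $\qLL$, cell $c_k$ is
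alive when no $c_j$ with $j>k$ has been hit, and these cells have total area
$q^{-k}=\theta p_k$. In both cases $\E A_k(\lambda)=e^{-\theta p_k\lambda}$.

Equation (\ref{eq:product}) is immediate from the definitions of the two sketches. For
almost every state its terms and their derivatives decay geometrically, locally uniformly
in $\lambda$, so it can be differentiated termwise. The entropy series has terms of one
sign, and the orthogonal terms $A_k\sigma_k$ have summable variances. So the proof of
Lemma~\ref{lem:cells} applies and gives
\[
(\ln2)H(\lambda)=\sum_ke^{-\theta p_k\lambda}h(p_k\lambda),\qquad
I(\lambda)=\sum_ke^{-\theta p_k\lambda}g(p_k\lambda).
\]
Replacing $\lambda$ by $q\lambda$ only shifts $k$. Finally,
$\int_0^1\sum_kF(p_kq^r)\,dr=\frac1{\ln q}\int_0^\infty F(t)\,dt/t$ for any measurable
$F\ge0$.
\end{proof}

\begin{theorem}\label{thm:LL}
For all $q>1$, $\fish(\qPCSA)=H_0/I_0<\fish(\qLL)$. Moreover, $\fish(\qLL)$ is strictly
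decreasing in $q$ and tends to $H_0/I_0$ as $q\to\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unfold}, it suffices to show that $H_\theta/I_\theta$ is continuous and
strictly increasing on $[0,\infty)$. Continuity follows from dominated convergence.

Fix $\theta\ge0$ and $\delta>0$, and put $\rho=(\ln2)H_\theta/I_\theta$. The function
$w(t)=e^{-\theta t}(h(t)-\rho g(t))/t$ has integral $0$. By Lemma~\ref{lem:calc}(a), it is
positive before some point $t_0$ and negative after it. Therefore
\[
(\ln2)H_{\theta+\delta}-\rho I_{\theta+\delta}
=\int_0^\infty\big(e^{-\delta t}-e^{-\delta t_0}\big)\,w(t)\,dt>0.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sect:concl}

The $H_0/I_0$ lower bound reduces to the inequality $0\le\Phi\le h$ for a single cell. Two
questions remain.

\begin{itemize}
\item Pettie and Wang conjecture that the bound holds for all mergeable sketches. We do not
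settle this. The conjecture would follow if (\ref{eq:main}) held for every finite mergeable
sketch, even with a larger universal constant in place of $\ln2$.
\item Inequality (\ref{eq:main}) is sharp, but (\ref{eq:new}) need not be. What is the least
possible value of $\tilde H/\tilde I$ for a given width $d$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{DF} M.~Durand and P.~Flajolet. Loglog counting of large cardinalities.
In \emph{Proc.\ ESA}, 2003.

\bibitem{Ertl} O.~Ertl. UltraLogLog: A practical and more space-efficient alternative to
HyperLogLog for approximate distinct counting. arXiv:2308.16862.

\bibitem{FFGM} P.~Flajolet, \'E.~Fusy, O.~Gandouet, and F.~Meunier. HyperLogLog: the analysis
of a near-optimal cardinality estimation algorithm. In \emph{Proc.\ AofA}, 2007.

\bibitem{FM} P.~Flajolet and G.~N. Martin. Probabilistic counting algorithms for data base
applications. \emph{J.~Comput.\ Syst.\ Sci.}, 31(2):182--209, 1985.

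\bibitem{JWY} B.~Jiang, X.~Wang, and T.~Yao. Fixed-capacity limits of linearizable mergeable
cardinality sketches: Tight bounds and CapPCSA. arXiv:2611.40912, 2026.

\bibitem{Lang} K.~J. Lang. Back to the future: an even more nearly optimal cardinality
estimation algorithm. arXiv:1708.06839, 2017.

\bibitem{PW} S.~Pettie and D.~Wang. Information theoretic limits of cardinality estimation:
Fisher meets Shannon. In \emph{Proc.\ STOC}, pages 556--569, 2021. Numbered references are to
the revised full version, arXiv:2007.08051.

\bibitem{PWY} S.~Pettie, D.~Wang, and L.~Yin. Non-mergeable sketching for cardinality
estimation. In \emph{Proc.\ ICALP}, pages 104:1--104:20, 2021.

\bibitem{SM} B.~Scheuermann and M.~Mauve. Near-optimal compression of probabilistic counting
sketches for networking applications. In \emph{Proc.\ DIALM-POMC}, 2007.

\bibitem{Tarjan} R.~E. Tarjan. Amortized computational complexity.
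\emph{SIAM J.~Algebraic Discrete Methods}, 6(2):306--318, 1985.

\bibitem{Ting} D.~Ting. Streamed approximate counting of distinct elements: beating optimal
batch methods. In \emph{Proc.\ KDD}, 2014.

\end{thebibliography}

\appendix
\section{Series for the Constants}\label{sect:series}

This is the calculation of \cite[Lemmas 3 and 4]{PW}, done once for all $\theta\ge0$. Expand
\[
h(t)=te^{-t}+\sum_{k\ge1}\frac{e^{-kt}-e^{-(k+1)t}}k,\qquad g(t)=t^2\sum_{k\ge1}e^{-kt}.
\]
All terms are nonnegative, so we may integrate term by term. For $0<\alpha<\beta$ we have
$\int_0^\infty(e^{-\alpha t}-e^{-\beta t})\,dt/t
=\int_\alpha^\beta\!\int_0^\infty e^{-ut}\,dt\,du=\ln(\beta/\alpha)$. Hence
\[
H_\theta=\frac1{(1+\theta)\ln2}+\sum_{k\ge1}\frac1k\log_2\frac{k+\theta+1}{k+\theta},
\qquad
I_\theta=\sum_{k\ge1}\frac1{(k+\theta)^2}.
\]
Setting $\theta=0$ gives the values of $H_0$ and $I_0$ stated in the introduction.

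\end{document}
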